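# Letac's conjecture on the random map x ↦ |x − θ|, by cancelling signed sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof that the Markov chain $X_{n+1}=|X_n-\theta_{n+1}|$, with bounded, nonnegative, non-lattice i.i.d. steps, converges from every initial law to its unique stationary law. The key observation is that any nonnegative signed sum of possible steps can be sent exactly to $0$ by cancelling its terms one at a time. One further paragraph replaces boundedness by a finite mean.

## 1. Statement and previous work

Let $\mu$ be a probability measure on $[0,\infty)$ with support $S$ and finite mean $m$. Assume that $\mu$ is *non-lattice*, meaning that $S\not\subset d\mathbb Z$ for every $d>0$. In particular $m>0$. Let $\theta_1,\theta_2,\dots$ be independent with law $\mu$, and put
$$f_t(x)=|x-t|,\qquad F_n=f_{\theta_n}\circ\cdots\circ f_{\theta_1},\qquad X_n=F_n(X_0),$$
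where $X_0\ge0$ is independent of the $\theta_i$. Let $\pi$ be the probability measure on $[0,\infty)$ with density $\mathbb P(\theta_1>x)/m$.

**Theorem.** *Suppose that $S$ is bounded. Then $\pi$ is the unique stationary law of the chain $(X_n)$, and for every law of $X_0$ the law of $X_n$ converges weakly to $\pi$.*

This is the main theorem of Abrams, H. Landau, Z. Landau, Pommersheim and Zaslow [1, Theorem 3.5]. It is the bounded case of a conjecture of Letac [6].

### Known proofs

The stationarity of $\pi$ is classical (Feller [2, p. 208], Knight [4]). The difficulty lies in uniqueness and convergence.

* **The proof in [1]** determines the orbits of a pair of maps $f_\alpha,f_\beta$ in terms of a circle rotation. It splits into two cases, according to whether $S$ contains an incommensurable pair, in order to steer the midpoint of an interval close to $0$. This nearly halves the interval. A separate theorem transfers the contraction to backward iterates, and Letac's contraction principle finishes the proof.

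* **Leguesdron [5]** had earlier treated steps of finite mean. He showed that the zero function lies in the closed semigroup generated by the maps $f_s$, $s\in S$, and combined this with general results on random contractions. Benda, and Peigné and Woess [9, §6], [10, §§2, 4, 5], extended this approach through the theory of local contractivity. The accounts [9, 10] quote the semigroup statement from [5]. For its lattice analogue, Kloas and Woess [3, §3] present Benda's proof, which runs the Euclidean algorithm on compositions of the maps.

* **Mattingly [8] and Lu and Nowicki [7]** prove related contraction and convergence results, including rates.

### What is new

The contribution is a simpler proof; the theorem and its finite-mean extension are known. Rather than steer a *given* point *close to* $0$, we observe that a *dense set* of points can be sent *exactly* to $0$ (Lemma 1). This is a three-line induction that treats all supports at once. It replaces the orbit classification, the rotation and the case distinction, and it uses no Euclidean algorithm.

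The remaining ingredients are familiar. Shrinking an interval by moving an interior point towards $0$, and then waiting for a favourable block of steps, are ideas used in [1]. We finish with the standard coupling to a stationary copy, which makes backward iterates and general contraction theorems unnecessary. No result about this chain is quoted: even the stationarity of $\pi$ is proved below.

My descriptions of [4, 5] and of Benda's work rely on [3, 9, 10], and those of [7, 8] on their abstracts. I have not seen Lemma 1 used for this problem, but I cannot rule out an earlier appearance of so elementary an observation.

## 2. Proof of the theorem

A *word* is a finite, possibly empty, composition of maps $f_s$ with $s\in S$. The triangle inequality gives
$$|f_t(x)-f_s(y)|\le |x-y|+|t-s|. \tag{1}$$
In particular, every composition of maps $f_t$ is $1$-Lipschitz.

Let $G$ be the additive group of all signed sums $\pm s_1\pm\dots\pm s_k$, with $k\ge0$ and $s_i\in S$, repetitions allowed. This group is dense in $\mathbb R$. Indeed, a nonzero subgroup of $\mathbb R$ either has arbitrarily small positive elements and is dense, or has a least positive element $d$ and equals $d\mathbb Z$. The non-lattice hypothesis excludes the second possibility.

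**Lemma 1 (cancellation).** *For every $g\in G$ with $g\ge0$, some word $w$ satisfies $w(g)=0$.*

*Proof.* Use induction on the number of terms in a signed sum representing $g$. If $g=0$, take the empty word. If $g>0$, some term $s$ carries a plus sign, because $S\subset[0,\infty)$. Then $f_s(g)=\pm(g-s)$ is a nonnegative signed sum with one term fewer, so some word sends it to $0$. ∎

For example, $\;1+1-\sqrt2\ \xrightarrow{\,f_1\,}\ \sqrt2-1\ \xrightarrow{\,f_{\sqrt2}\,}\ 1\ \xrightarrow{\,f_1\,}\ 0$.

**Lemma 2 (shrinking).** *For all $L>\varepsilon>0$ there is $k\ge1$ such that $F_k([0,L])\subset[0,\varepsilon]$ with positive probability.*

*Proof.* Given $\ell>0$, choose $g\in G\cap[\ell/3,\,2\ell/3]$ and a word $w$ with $w(g)=0$. For $x\in[0,\ell]$,
$$0\le w(x)=w(x)-w(g)\le|x-g|\le 2\ell/3 .$$
Apply this successively with $\ell=L,\ \frac23L,\ (\frac23)^2L,\dots$ and compose. We obtain a word $f_{s_k}\circ\dots\circ f_{s_1}$ that maps $[0,L]$ into $[0,\varepsilon/2]$.

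Since the $s_i$ lie in the support of $\mu$, with positive probability $|\theta_i-s_i|<\varepsilon/(2k)$ for all $i\le k$. On this event, (1) gives $F_k([0,L])\subset[0,\varepsilon]$. ∎

**Lemma 3 (classical).** *The law $\pi$ is stationary.*

*Proof.* Let $\varphi$ be a bounded Borel function, and define the odd function $\Phi(t)=\int_0^t\varphi(|u|)\,du$. Let $Y\sim\pi$ and $\theta,\theta'\sim\mu$ be independent. By Fubini's theorem,
$$m\,\mathbb E\,\varphi(|Y-\theta|)=\mathbb E\int_0^{\theta'}\varphi(|x-\theta|)\,dx=\mathbb E\,\Phi(\theta'-\theta)+\mathbb E\,\Phi(\theta).$$
Both expectations on the right exist because $m<\infty$. The first vanishes because $\theta'-\theta$ is symmetric, and the second equals $m\,\mathbb E\,\varphi(Y)$. ∎

**Proof of the theorem.** Fix $L\ge\max S$ and $0<\varepsilon<L$, and take $k$ from Lemma 2. Cut the sequence $f_{\theta_1},f_{\theta_2},\dots$ into consecutive blocks of length $k$. The blocks are i.i.d., so almost surely the composition of one of them maps $[0,L]$ into $[0,\varepsilon]$. The maps before this block send $[0,L]$ into itself, and the maps after it do not increase distances. Hence $\operatorname{diam}F_n([0,L])\le\varepsilon$ for all large $n$. Letting $\varepsilon\to0$ and $L\to\infty$ along sequences, we find that almost surely
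$$\operatorname{diam}F_n([0,L])\longrightarrow0\qquad\text{for every }L>0. \tag{2}$$

Now take $Y_0\sim\pi$ independent of $X_0$ and the $\theta_i$, and put $Y_n=F_n(Y_0)$. By Lemma 3, $Y_n\sim\pi$ for all $n$. By (2), $|X_n-Y_n|\to0$ almost surely. So for every bounded Lipschitz function $\varphi$,
$$\Big|\mathbb E\,\varphi(X_n)-\int\varphi\,d\pi\Big|\le\mathbb E\,|\varphi(X_n)-\varphi(Y_n)|\longrightarrow0 .$$
Thus the law of $X_n$ converges weakly to $\pi$. If $X_0$ has a stationary law $\nu$, then every $X_n$ has law $\nu$, and therefore $\nu=\pi$. ∎

## 3. Two complements

Neither complement is needed for the theorem.

### Unbounded steps

Lemmas 1–3 do not use the boundedness of $S$. They also give Letac's conjecture in the full form stated in [1].

**Proposition.** *The conclusion of the theorem holds for every non-lattice $\mu$ on $[0,\infty)$ with finite mean.*

*Proof.* Define $Y_n$ as above, and let $D_n=|X_n-Y_n|$, which is nonincreasing by (1). Fix $\varepsilon>0$. The numbers $u_n=\mathbb P(D_n>\varepsilon)$ decrease to a limit $u$. It suffices to show that $u=0$: then $D_n\to0$ almost surely, and the proof ends as before.

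Let $L>\varepsilon$. Since $\max(X_n,Y_n)\le Y_n+D_0$ and $Y_n\sim\pi$, for every $n$ we have
$$\mathbb P\big(\max(X_n,Y_n)>L\big)\le\eta_L:=\mathbb P(Y_0>L/2)+\mathbb P(D_0>L/2).$$
Take $k$ from Lemma 2, and let $p>0$ be the probability there. With probability $p$, independently of $(X_n,Y_n)$, the next $k$ steps map $[0,L]$ into $[0,\varepsilon]$. Therefore
$$u_n-u_{n+k}\ \ge\ p\,\mathbb P\big(D_n>\varepsilon,\ \max(X_n,Y_n)\le L\big)\ \ge\ p\,(u_n-\eta_L).$$
Letting $n\to\infty$ gives $u\le\eta_L$, and $\eta_L\to0$ as $L\to\infty$. ∎

### Backward iterates

For bounded $S$, the proof in [1] also shows that $B_n=f_{\theta_1}\circ\dots\circ f_{\theta_n}$ converges almost surely to a random constant. This follows from (2) as well.

For $L\ge\max S$, the compact intervals $B_n([0,L])$ are almost surely nested. For each $n$, the length of $B_n([0,L])$ has the same law as that of $F_n([0,L])$. These lengths therefore tend to $0$ in probability, and almost surely by monotonicity. So the intervals shrink to a point. That point is $\lim_n B_n(0)$, which does not depend on $L$.

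## References

1. A. Abrams, H. Landau, Z. Landau, J. Pommersheim, E. Zaslow, *An iterated random function with Lipschitz number one*, Teor. Veroyatnost. i Primenen. 47 (2002), 286–300; Theory Probab. Appl. 47 (2003), no. 2; arXiv:2506.22420.
2. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
3. J. Kloas, W. Woess, *Multidimensional random walk with reflections*, arXiv:1704.06055.
4. F. B. Knight, *On the absolute difference chains*, Z. Wahrsch. Verw. Gebiete 43 (1978), 57–63.
5. J.-P. Leguesdron, *Marche aléatoire sur le semi-groupe des contractions de $\mathbb R^d$. Cas de la marche aléatoire sur $\mathbb R_+$ avec choc élastique en zéro*, Ann. Inst. H. Poincaré Probab. Statist. 25 (1989), 483–502.
6. G. Letac, *A contraction principle for certain Markov chains and its applications*, Contemp. Math. 50 (1986), 263–273.
7. Y. Lu, T. Nowicki, *On the iterations of some random functions with Lipschitz number one*, arXiv:2409.06003.
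8. J. C. Mattingly, *Contractivity and ergodicity of the random map $x\mapsto|x-\theta|$*, Teor. Veroyatnost. i Primenen. 47 (2002), 388–397.
9. M. Peigné, W. Woess, *On recurrence of reflected random walk on the half-line. With an appendix on results of Martin Benda*, arXiv:math/0612306.
10. M. Peigné, W. Woess, *Stochastic dynamical systems with weak contractivity properties (with a chapter featuring results of Martin Benda)*, arXiv:1005.2265.
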